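# The sharp decay condition for resolvent estimates with large rough magnetic potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove optimal resolvent estimates for magnetic Schrödinger operators on $\mathbb R^n$, $n\ge2$, under the scale-invariant condition $\int_0^\infty r\sup_{|x|=r}|b|^2\,dr<\infty$ on the rough part of the magnetic potential. No smallness, boundedness or regularity of this part is assumed, and it need not be short range. For nonincreasing majorants the condition is also necessary.

## 1. Introduction

Let $n\ge2$ and $r=|x|$, and let
$$H=-\Delta+ib\cdot\nabla+i\nabla\cdot b+V$$
with $b,V$ real. We study the estimate
$$\|\langle x\rangle^{-s}\partial^{\alpha_1}(H-\lambda^2\pm i\varepsilon)^{-1}\partial^{\alpha_2}\langle x\rangle^{-s}\|\le C_s\lambda^{|\alpha_1|+|\alpha_2|-1}\tag{1}$$
for $s>1/2$, $\lambda\ge\lambda_0$, $0<\varepsilon\le1$ and $|\alpha_i|\le1$. Unmarked norms are $L^2$ norms or operator norms on $L^2$.

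### Previous results

- Vodev [V] proved (1) for $n\ge3$ and large $\lambda_0$, for bounded $b=b^L+b^S$ and $V=V^L+V^S$. He assumes, for some $a>0$, that $|b^S|+|V^S|\le C\langle x\rangle^{-1-a}$, and that $r^{-1}|b^L|$, $|\partial_rb^L|$ and $\partial_rV^L$ are at most $Cr^{-1-a}$ for large $r$. He describes this class as "most probably optimal".
- Meroño, Potenciano-Machado and Salo [MPS] extended this to $n\ge2$, assuming bounds on the full gradients of $b^L$ and $V^L$.
- Larraín-Hubach, Shapiro and Vodev [LSV] obtained every $\lambda_0>0$ for $n\ge3$ and $|b|+|V|\le C\langle x\rangle^{-1-a}$.
- Erdoğan, Goldberg and Schlag [EGS] had earlier proved a high-frequency estimate in the endpoint Agmon–Hörmander spaces. They assume that $n\ge3$, that $b$ is continuous, and that $\sum_{j\ge0}2^j\sup_{\langle x\rangle\sim2^j}(|b|+|V|)<\infty$.

In all these results, the part of $b$ that is not differentiated is bounded and has an integrable radial majorant. We show that the correct condition is square integrability against $r\,dr$.

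### New results

Let $\beta:[0,\infty)\to(0,\infty)$ be nonincreasing and integrable. Let $m\ge0$ be measurable, with
$$\int_0^\infty r\,m(r)^2dr<\infty,\qquad\text{and, if } n=2,\quad\int_0^1r|\log r|\,m(r)^2dr<\infty .$$
Write $b=b^L+b^S$ and $V=V^L+V^S$, and assume the following.

**(S)** $|b^S|\le m(r)$ and $|V^S|\le m(r)^2+\beta(r)$.

**(L)** Either $b^L=V^L=0$, or $b^L,V^L$ are bounded and there is $r_0\geq 1$ with these two properties. The function $m$ is finite and nonincreasing on $[r_0/2,\infty)$. For $r>r_0$, each of
$$|\partial_rb^L|,\qquad r^{-1}|b^L|^2,\qquad \partial_rV^L,\qquad m(r/2)|V^L|$$
is at most $\beta(r)$. Derivatives are taken in the sense of distributions.

The operator $H$ is defined by its quadratic form on $H^1$ (see §2). Put $B_T=\{|x|<T\}$.

**Theorem 1.** Under (S) and (L) there are $C,\lambda_0>0$ such that
$$\|\mathbf 1_{B_{T_1}}\partial^{\alpha_1}(H-\lambda^2\pm i\varepsilon)^{-1}\partial^{\alpha_2}\mathbf 1_{B_{T_2}}\|\le C(T_1T_2)^{1/2}\lambda^{|\alpha_1|+|\alpha_2|-1}\tag{2}$$
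for all $\lambda\ge\lambda_0$, $0<\varepsilon\le1$, $|\alpha_i|\le1$ and $T_1,T_2\ge1/\lambda$.

Estimate (2) contains the Agmon–Hörmander endpoint estimate. It implies (1) by summation over dyadic shells.

**Theorem 2.** Let $m:[0,\infty)\to[0,\infty)$ be nonincreasing with $\int_0^\infty rm^2dr<\infty$. If $|b|\le m(r)$ and $|V|\le\beta(r)$, then (2) holds for every $\lambda_0>0$, with $C$ depending on $\lambda_0$. In particular, the spectrum of $H$ in $(0,\infty)$ is purely absolutely continuous.

**Theorem 3.** Let $m:[0,\infty)\to[0,\infty)$ be nonincreasing with $\int_0^\infty rm^2dr=\infty$. Let $\phi(\lambda)>0$ tend to $0$ as $\lambda\to\infty$. There is a smooth $b$ with $|b|\le m(r)$ such that, for $V=0$ and every $s\in(1/2,3/2)$,
$$\limsup_{\lambda\to\infty}\ \phi(\lambda)^{-1}\sup_{0<\varepsilon\le1}\|\langle x\rangle^{-s}(H-\lambda^2-i\varepsilon)^{-1}\langle x\rangle^{-s}\|=\infty .$$

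Thus, for a bounded nonincreasing $m$ and $V=0$, **estimate (1) holds for every $b$ with $|b|\le m(r)$ if and only if $\int rm^2dr<\infty$.** For $m=\langle r\rangle^{-1}\log^{-a}(2+r)$ this means $a>1/2$, whereas short range means $a>1$.

Taking $m$ and $\beta$ to be multiples of $\langle r\rangle^{-1-a}$ recovers (1) for the classes of [V], [MPS] and [LSV] listed above. Theorem 1 also allows singularities such as $||x|-1|^{-a}$ with $a<1/2$. We make no claim at zero frequency.

### Method and credit

We use a Morawetz multiplier with a bounded Carleman weight, and regularize by an elliptic resolvent. Both devices come from [V] and [MPS]. The norms in (2) are of the Morrey–Campanato type used by Perthame and Vega [PV].

The main new point is the cancellation (15). The magnetic error term always contains a tangential derivative, and tangential derivatives are square integrable against the critical weight $1/r$. The counterexample is a second-order version of the Wigner–von Neumann resonance.

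## 2. Preliminaries

Write $|y|_1=(|y|^2+|\nabla y|^2)^{1/2}$ and $S_r=\{|x|=r\}$. Put
$$W=ib^S\cdot\nabla+i\nabla\cdot b^S,\qquad W_L=ib^L\cdot\nabla+i\nabla\cdot b^L+V^L,\qquad H_L=-\Delta+W_L .$$

### Traces

Let $l(r)=1$ if $n\ge3$, and $l(r)=1+|\log r|$ if $n=2$. Define
$$p_0(m)=\int_0^1r\,l(r)m^2dr,\qquad p_i(m)=\int_i^{i+1}m^2dr\quad(i\ge1).$$
Integration along rays and Cauchy–Schwarz give $\int_{S_r}|y|^2\le Cr\,l(r)\int_{B_1}|y|_1^2$ for $r\le1$. Together with the usual trace inequality on the other shells, this yields
$$\int_{i<|x|<i+1}m^2|y|^2\le Cp_i(m)\int_{i<|x|<i+1}|y|_1^2\qquad(i\ge0).\tag{3}$$
For $m_\lambda(r)=\lambda^{-1}m(r/\lambda)$, dominated convergence gives
$$\sum_ip_i(m_\lambda)\le\int_0^{1/\lambda}r\,l\,m^2dr+\int_{1/\lambda}^\infty\frac{rm^2}{\lambda r}\,dr\longrightarrow0\qquad(\lambda\to\infty).\tag{4}$$
Hence $\|my\|\le o(1)(\|\nabla y\|+\lambda\|y\|)$. So the form of $H$ is closed and semibounded on $H^1$.

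### Weighted bounds

A positive radial function $w$ is *$N$-temperate* if $w(x)\le(2+|x-x'|)^Nw(x')$ for all $x,x'$. Sums, products, real powers and minima of temperate weights are temperate.

For a function $h\ge0$ we use the following notation.

- $y=O_0(h)$ means $\|wy\|\le C\|wh\|$.
- $y=O_1(h)$ means $\|w|y|_1\|\le C\|wh\|$.
- $y=O_{-1}(h)$ means $|\langle y,\psi\rangle|\le C\|wh\|\,\|w^{-1}|\psi|_1\|$ for all $\psi\in H^1$.

Each bound is required for every temperate $w$, with $C$ depending on $w$ only through its exponent.

**Lemma 4.**

(a) A Fourier multiplier with a fixed symbol of order $-2$ maps $O_{-1}(h)$ to $O_1(h)$. So does $(H_L+1)^{-1}$, uniformly for $|b^L|+|V^L|\le1/10$.

(b) Let $K$ be convolution with a fixed Schwartz function. Let $\rho$ be temperate, and let $c$ be a vector field with $|\nabla c|\le C/\rho$. Then $[c\cdot\nabla,K]y=O_0(|\nabla y|/\rho)$.

*Proof.* (a) Let $(\chi_a)_{a\in\mathbb Z^n}$ be a partition of unity by translates of a test function. If $y=O_{-1}(h)$, duality gives $\sum_a w(a)^2\|\chi_ay\|_{H^{-1}}^2\le C\|wh\|^2$.

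Each operator $E$ in question satisfies
$$\|\chi_aE\chi_{a'}\|_{H^{-1}\to H^1}\le C_k\langle a-a'\rangle^{-k}\quad\text{for all }k.$$
For multipliers this follows from the decay of the kernel. For the resolvent it is the Combes–Thomas argument: $e^\varphi(H_L+1)e^{-\varphi}$ is uniformly coercive on $H^1$ for bounded real $\varphi$ with $|\nabla\varphi|\le1/4$. Schur's test finishes the proof.

(b) The commutator acts on $\nabla y$ with kernel $(c(x)-c(x'))K(x-x')$. This is $O(\rho(x')^{-1}\langle x-x'\rangle^{-k})$ for every $k$, so Schur's test applies. ∎

### Radial derivatives on spheres

The next lemma handles the singularities of $m$. It is in the spirit of the Neumann data bounds of Christianson, Hassell and Toth [CHT].

**Lemma 5.** Let $v$ be smooth, $0<\ell\le2r$ and $I=[r-\ell/10,r+\ell/10]$. Then
$$\int_{S_r}|\partial_rv|^2\le C\int_{|x|\in I}\Big(\frac{|\partial_rv|^2}{\ell}+\frac{|\nabla v|^2}{r}+\frac{|v|^2}{\ell^3}\Big)+C\Big(\int_I\|(\Delta+1)v\|_{L^2(S_{r'})}dr'\Big)^2 .$$

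*Proof.* Let $y$ be a real, compactly supported function of one variable with $y''+qy=F$, where $q$ is real and $C^1$. Since $(y'^2+qy^2)'=2Fy'+q'y^2$,
$$|y'^2+qy^2|\le Q:=\int|q'|y^2+2\|F\|_{L^1}\|y'\|_\infty .$$
Thus $|y'|\le Q^{1/2}$ wherever $qy^2\ge0$.

On a component of $\{qy^2<0\}$ we may assume $y>0$, and then $y''\ge F$. Comparing $y'$ with its values at the two endpoints gives $|y'|\le Q^{1/2}+\|F\|_{L^1}$. Consequently
$$\|y'\|_\infty^2\le C\int|q'||y|^2+C\|F\|_{L^1}^2.$$
This extends to complex $y$ by taking real and imaginary parts.

Apply it to each spherical harmonic coefficient of $\chi(|x|)|x|^{(n-1)/2}v$. Here $\chi$ is a cutoff adapted to $I$ and equal to $1$ near $r$. In degree $k$,
$$q(r')=1-\frac{k(k+n-2)+(n-1)(n-3)/4}{r'^2}.$$
Sum over the harmonics, using Minkowski's inequality for the $L^1$ terms. The terms with $q'$ are bounded by $C\int_{|x|\in I}(r^{-1}|\nabla v|^2+r^{-3}|v|^2)$. The terms with derivatives of $\chi$ are bounded by $C\int_{|x|\in I}(\ell^{-1}|\partial_rv|^2+\ell^{-3}|v|^2)$. The last expression also bounds $r^{-2}\int_{S_r}|v|^2$, which arises from differentiating $|x|^{(n-1)/2}$. ∎

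## 3. The a priori estimate at frequency one

For $R\ge10$ put
$$\eta=1/R,\qquad\rho=(R^2+r^2)^{1/2},\qquad t=\log(\rho/R).$$
Let $\sigma$ be a smooth function of $t\geq0$ with
$$R/\rho\le\sigma\le M,\qquad|d\sigma/dt|\le\sigma .$$
Define
$$g=\exp\int_0^t\sigma\,dt',\qquad\omega=\frac{\min(\sigma,1)}{\rho}.$$
The weights $\rho$ and $\sigma$ are $1$-temperate. Also $\rho^{-2}\le\eta\omega$ and $\omega\le\eta$.

For $f=f_0+\sum_j\partial_jf_j$ with $f_j\in L^2$, we write $|f|^2=\sum_{j=0}^n|f_j|^2$.

**Proposition 6.** There are $\delta=\delta(n,N)\in(0,1)$ and $R_0=R_0(n,N,M)$ such that the following holds for $R\ge R_0$. Suppose $g$ is bounded and $N$-temperate. Suppose there are an $N$-temperate weight $\mu$ and a constant $\kappa\le\eta$ satisfying (P1)–(P3).

**(P1)** $|b^S|\le m$ and $|V^S|\le m^2+\eta\omega$, where $p_i(m)\le\mu(i)^2$ for all $i\geq0$.

**(P2)** $b^L$ is Lipschitz, $b^L$ and $V^L$ vanish near $0$, and $|b^L|+|V^L|\le\kappa$. Each of
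$$\mu^2,\qquad\mu(|b^L|+|V^L|),\qquad|\partial_rb^L|,\qquad|b^L|^2/\rho,\qquad\partial_rV^L$$
is at most $\eta\omega$.

**(P3)** At every radius $r$ in $\Sigma=\{\rho^2\mu^2>\delta\sigma\}$ we have $r\ge2R$, $\kappa^2\rho^2\le\sigma$, and
$$\int_{|r'-r|\le\rho(r)/(4+4\sigma(r))}(\rho\mu^2)(r')\,dr'\le\delta\min(\sigma(r),1).$$

Then, whenever $u\in H^1$, $0\le\varepsilon\le1$ and $(H-1\pm i\varepsilon)u=f$,
$$\int g\omega|u|_1^2\le C(n,N,M,R)\int g\big(\omega^{-1}|f|^2+\varepsilon|u|_1^2\big).\tag{5}$$

*Proof.* Constants $C$, including those implicit in $O_k$, depend only on $n$ and $N$. Constants $C_M$ may also depend on $M$. Neither kind depends on $R$.

Put $U=|u|_1$, $\nu=x/\rho$, $Z=\nu\cdot\nabla$ and $\nabla^\perp=\nabla-\nu Z$. Since $|\nu|\le1$, we have $|\nabla^\perp y|^2\le|\nabla y|^2-|Zy|^2$. Define
$$\mathcal G(y)=\int\frac g\rho\big(|\nabla y|^2-|Zy|^2+\sigma|Zy|^2\big),\qquad\mathcal G=\mathcal G(u),$$
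$$\mathcal N=\int g\omega U^2,\qquad\mathcal F=\int g(\omega^{-1}|f|^2+\varepsilon U^2).$$
Both $\mathcal G$ and $\mathcal N$ are finite, and we may assume that $\mathcal F$ is finite. The letter $\mathcal E$ denotes any quantity of the form $C_M(\eta\mathcal N+\eta^{-1}\mathcal F)$.

By (3) and (P1), $my=O_0(\mu|y|_1)$. Therefore
$$Wy=O_{-1}(\mu|y|_1),\qquad V^Su=O_{-1}(\eta\omega U).\tag{6}$$
For example,
$$\int m|\nabla y||\psi|\le\|w\mu\nabla y\|\,\|(w\mu)^{-1}m\psi\|\le C\|w\mu\nabla y\|\,\|w^{-1}|\psi|_1\|.$$

Set
$$h_1=(\mu+\eta\omega+\varepsilon)U+|f|,\qquad h=(\eta\omega/\mu+\varepsilon)U+|f| .$$
By (P2), each of $\mu$, $\eta\omega$, $1/\rho$ and $|b^L|+|V^L|$ is at most $\eta\omega/\mu$. In particular $h_1\le2h$. The equation for $u$ gives
$$(H_L-1)u=O_{-1}(h_1),\qquad(\Delta+1)u=O_{-1}(h).\tag{7}$$
Since $\mu^2\le\eta\omega$, we also have
$$\int gh_1^2\le\mathcal E,\qquad\mathcal N^{1/2}\Big(\int g\frac{\mu^2}{\omega}h^2\Big)^{1/2}\le C\mathcal N^{1/2}(\eta^2\mathcal N+\eta\mathcal F)^{1/2}\le\mathcal E.\tag{8}$$

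**Step 1: $\mathcal G$ controls $\mathcal N$.** Clearly $\int g\omega|\nabla u|^2\le\mathcal G$. Pair $(H_L-1)u$ with $g\omega u$, and use $|\nabla(g\omega)|\le C_M\eta g\omega$ and $\kappa\le\eta$. This gives
$$\int g\omega|u|^2\le\mathcal G+C_M\eta\mathcal N+C_M\|(g\omega)^{1/2}h_1\|\,\mathcal N^{1/2}.$$
By (8) and $\omega\le\eta$,
$$\mathcal N\le2\mathcal G+\mathcal E.\tag{9}$$

**Step 2: the virial inequality.** Let $X=g\nu$ and $A=X\cdot\nabla+\frac12\operatorname{div}X$. The Jacobian matrix
$$X'=\frac g\rho\,(I-\nu\otimes\nu+\sigma\,\nu\otimes\nu)$$
is symmetric and nonnegative. Moreover $|\nabla X'|\le C_Mg\rho^{-2}$.

For $y\in C_c^\infty$ and $\mathbf j=\operatorname{Im}(\bar y\nabla y)$, integration by parts gives
$$\begin{aligned}2\operatorname{Re}\langle H_Ly,Ay\rangle={}&2\mathcal G(y)+\operatorname{Re}\int\bar y\,\nabla y\cdot\nabla\operatorname{div}X\\&+2\int\big((X\cdot\nabla)b^L-X'b^L\big)\cdot\mathbf j+\int V^L\operatorname{div}(X|y|^2).\end{aligned}$$
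We have $2|X'b^L\cdot\mathbf j|\le X'\nabla y\cdot\nabla\bar y+(X'b^L\cdot b^L)|y|^2$. Since $X$ points radially outward, (P2) implies
$$\mathcal G(y)\le2\operatorname{Re}\langle H_Ly,Ay\rangle+C_M\eta\int g\omega|y|_1^2 .\tag{10}$$
By density, (10) holds on $H^2$, which is the domain of $H_L$.

Let $J=2(H_L+1)^{-1}$, $\tilde u=Ju$ and $\psi=JA\tilde u$. By Lemma 4 and (7),
$$\tilde u=O_1(U),\qquad u-\tilde u=\tfrac12J(H_L-1)u=O_1(h_1),\qquad\psi=O_1(C_MgU).$$
In particular $\mathcal G\le2\mathcal G(\tilde u)+\mathcal E$. Since $A$ is skew-symmetric and $J$ commutes with $H_L$,
$$\operatorname{Re}\langle H_L\tilde u,A\tilde u\rangle=\operatorname{Re}\langle(H_L-1)u,\psi\rangle=\operatorname{Re}\langle f\mp i\varepsilon u-V^Su-Wu,\psi\rangle .$$
The first three terms are bounded by $C_M(\mathcal F\mathcal N)^{1/2}$, $C_M\mathcal F$ and $C_M\eta\mathcal N$, respectively. So (10), applied to $\tilde u$, gives
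$$\mathcal G\le4|\operatorname{Re}\langle Wu,\psi\rangle|+\mathcal E.\tag{11}$$

**Step 3: localization in frequency.** Let $\Pi$ be a Fourier multiplier whose symbol lies in $C_c^\infty$ and equals $1$ for $|\xi|\le2$. Put $v=\Pi u$. Every derivative of $v$ is $O_0(U)$. By (7) and Lemma 4(a), $u-v=O_1(h)$.

We claim that
$$\psi-gZv=O_1(C_Mgh).\tag{12}$$
Indeed, $\psi-gZv=J(A\tilde u-gZv)-\frac12J(H_L-1)gZv$, and
$$A\tilde u-gZv=gZ(\tilde u-v)+\tfrac12(\operatorname{div}X)\tilde u,$$
$$(H_L-1)gZv=-gZ\Pi(\Delta+1)u-[\Delta,gZ]v+W_L(gZv).$$
The function $\operatorname{div}X$ and the coefficients of $[\Delta,gZ]$ are bounded by $C_Mg/\rho$. Hence all five terms on the right are $O_{-1}(C_Mgh)$, and Lemma 4 proves (12).

Since $W$ is symmetric,
$$\langle Wu,\psi\rangle-\langle Wv,gZv\rangle=\langle Wu,\psi-gZv\rangle+\langle u-v,W(gZv)\rangle .$$
By (6), $Wu=O_{-1}(\mu U)$ and $W(gZv)=O_{-1}(C_Mg\mu U)$. So both terms are bounded by $C_M$ times the second quantity in (8). Thus
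$$\mathcal G\le4|\operatorname{Re}\langle Wv,gZv\rangle|+\mathcal E.\tag{13}$$

**Step 4: the cancellation.** Because $b^S$ is real,
$$\operatorname{Re}\langle Wv,gZv\rangle=-\int b^S\cdot\operatorname{Im}\big(\nabla v\,\overline{gZv}-v\,\overline{\nabla(gZv)}\big).\tag{14}$$
Put
$$P=\sum_{|\alpha|\le1}|\nabla^\perp\partial^\alpha v|,\qquad Y=\sum_{|\alpha|\le1}|Z\partial^\alpha v|,\qquad a=(Z\partial_kv)_{k=1}^n,\qquad c=\nu\cdot a .$$
Pointwise, $\nabla v=\nu Zv+O(P)$ and $\partial_i\partial_kv=\nu_ia_k+O(P)$. Taking the trace gives $\Delta v=c+O(P)$. Contracting with $\nu_k$, and using the symmetry of the Hessian, gives $a=\nu c+O(P)$.

The vectors $\nu|Zv|^2$ and $\nu|c|^2$ are real. Hence $\operatorname{Im}(\nabla v\,\overline{Zv})$ and $\operatorname{Im}(c\bar a)$ are both $O(PY)$. Since $v=(\Delta+1)v-c+O(P)$, we obtain
$$\big|\operatorname{Im}(\nabla v\,\overline{Zv}-v\bar a)\big|\le C\big(P+|(\Delta+1)v|\big)Y.\tag{15}$$
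Also $|\nabla(gZv)-ga|\le C_Mg|\nabla v|/\rho$. Therefore the modulus of (14) is at most
$$C\int gmPY+C\int gmY|(\Delta+1)v|+C_M\int gm|v|\frac{|\nabla v|}\rho .$$
The functions $mY$ and $mv$ are $O_0(\mu U)$. The functions $(\Delta+1)v$ and $\nabla v/\rho$ are $O_0(h)$. By (8), the last two terms are at most $\mathcal E$.

Each $\partial^\alpha v$ is the convolution of $u$ with a Schwartz function, and also the convolution of $v$ with a Schwartz function. Lemma 4(b) therefore gives
$$P=O_0(|\nabla^\perp u|+U/\rho),\qquad Zv=O_0(|Zu|+U/\rho),\qquad Z\partial^\alpha v=O_1(|Zv|+U/\rho).$$
With $\mathcal K=\int g\rho\mu^2|Zv|^2$, it follows that
$$\int\frac g\rho\big(P^2+\sigma|Zv|^2\big)\le C\mathcal G+\mathcal E,\qquad\int g\rho m^2Y^2\le C\mathcal K+\mathcal E.\tag{16}$$
By (13) and Cauchy–Schwarz, $\mathcal G\le C(\mathcal G+\mathcal E)^{1/2}(\mathcal K+\mathcal E)^{1/2}+\mathcal E$. Hence
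$$\mathcal G\le C\mathcal K+\mathcal E.\tag{17}$$

**Step 5: $\mathcal K$ is small.** By (16), the radii outside $\Sigma$ contribute at most $C\delta\mathcal G+\mathcal E$ to $\mathcal K$.

For the radii in $\Sigma$, define the temperate weights
$$\ell=\big(\varepsilon+(1+\sigma)/\rho\big)^{-1},\qquad\ell_1=(\varepsilon+1/\rho+\kappa^2\rho)^{-1},$$
and the intervals $I(r)=[r-\ell(r)/10,\,r+\ell(r)/10]$. We have $|\ell'|\le2$ and $|(\log g)'|\le1/\ell$.

Let $r\in\Sigma$. On $I(r)$, the functions $\ell,\rho,\sigma,g$ are comparable to their values at $r$, with absolute constants. By (P3), we also have $|Zv|\asymp|\partial_rv|$ and $\ell\le C\ell_1$ there.

By the equation, $(\Delta+1)v=F_1+F_2$ with
$$F_1=\Pi Wu=O_0(\mu U),\qquad F_2=O_0\big(|f|+(\varepsilon+\kappa+\eta\omega)U\big).$$
Apply Lemma 5, and then Cauchy–Schwarz together with $\int_{I(r)}\rho\mu^2\le1$. For $r\in\Sigma$ we get
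$$\int_{S_r}|Zv|^2\le C\int_{|x|\in I(r)}\Theta,\qquad\Theta=\frac{|Zv|^2}\ell+\frac{|\nabla v|^2}\rho+\frac{|v|^2}{\ell^3}+\frac{|F_1|^2}{\rho\mu^2}+\ell_1|F_2|^2 .$$

If $r'\in I(r)\cap I(r_1)$, then $|r-r_1|\le\ell(r_1)/4$, because $|\ell'|\le2$. So (P3) gives, for every $r'$,
$$\int_{\{r\in\Sigma\,:\,r'\in I(r)\}}\rho\mu^2\,dr\le C\delta\,(\rho\omega)(r').$$
By Fubini's theorem, $\Sigma$ contributes at most $C\delta\int g\rho\omega\,\Theta$ to $\mathcal K$.

Now use (16), the bounds on $F_1$ and $F_2$, and the inequalities
$$\frac{\rho\omega}\ell\le\varepsilon+\frac{2\sigma}\rho,\qquad\ell^{-3}\le C_M(\varepsilon+\rho^{-3}),\qquad\ell_1\le\rho\le\frac1\omega,\qquad\varepsilon\ell_1\le1,\qquad\kappa^2\rho\ell_1\le1 .$$
They give $\int g\rho\omega\,\Theta\le C(\mathcal G+\mathcal N)+\mathcal E$. Hence
$$\mathcal K\le C\delta(\mathcal G+\mathcal N)+\mathcal E.$$

Combining this with (9) and (17),
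$$\mathcal G+\mathcal N\le C\delta(\mathcal G+\mathcal N)+C_M(\eta\mathcal N+\eta^{-1}\mathcal F).$$
Choose $\delta$ so that $C\delta\le1/4$, and then $R_0$ so that $C_M/R_0\le1/4$. This proves (5). ∎

## 4. Proof of Theorem 1

### Reductions

Move compactly supported pieces of $b^L,V^L$ into $b^S,V^S$. Add to $m$ a multiple of the indicator function of an interval $[0,r_1]$, and multiply $\beta$ by a constant. We may then assume that $b^L=V^L=0$ for $r\le r_0+1$, and that $m>0$ near $0$.

We may also assume that $b^L$ is Lipschitz. To see this, replace it by $\int_{SO(n)}\varphi_k(Q)b^L(Qx)\,dQ$, where $\varphi_k\geq0$ is a smooth approximate identity. These fields are Lipschitz and satisfy the same bounds. The constants below depend on $b^L$ only through those bounds. The corresponding operators converge strongly as maps $H^1\to H^{-1}$. So for fixed $\lambda$ and $\varepsilon$ their resolvents converge strongly as maps $H^{-1}\to H^1$, and (2) passes to the limit.

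Rescale to frequency one. The potentials become $b_\lambda=\lambda^{-1}b(\cdot/\lambda)$ and $V_\lambda=\lambda^{-2}V(\cdot/\lambda)$, and $\varepsilon$ is replaced by $\varepsilon/\lambda^2$. For $\lambda\ge1$, conditions (S) and (L) hold with $m_\lambda$, $\beta_\lambda=\lambda^{-2}\beta(\cdot/\lambda)$ and $\lambda r_0$.

### Envelopes

For $j\ge0$ let $\Omega_j=\{j\le t<j+1\}$. For a function $\theta\ge0$ define
$$[\theta]=\sum_j\sup_{\Omega_j}\theta,\qquad\theta^*(t)=2\sum_j\frac{\sup_{\Omega_j}\theta}{\cosh(t-j)} .$$
Then
$$\theta\le\theta^*\le9\sup\theta,\qquad|d\theta^*/dt|\le\theta^*,\qquad\int_0^\infty\theta^*dt\le9[\theta].$$
We shall use
$$\theta_0=\frac R\rho+\sum_{i=1}^2\frac\rho{R+\lambda T_i}\mathbf 1_{r\le\lambda T_i}.$$
It satisfies $\theta_0\le3$, and $[\theta_0]$ is bounded by an absolute constant. If $\sigma\ge\theta_0$, then
$$\omega\ge(R+\lambda T_i)^{-1}\quad\text{on }B_{\lambda T_i}.\tag{18}$$

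### The weight $\mu$

Take $N=3$, which fixes $\delta$. Below, $o(1)$ refers to $\lambda\to\infty$ with $R$ fixed. Until $R$ is chosen, constants $C$ are independent of $R,\lambda,T_1,T_2$.

With $p_i=p_i(m_\lambda)$ and $q_i=(R+i)p_i$, set
$$\mu(r)^2=\sum_{i\ge0}p_i(1+|r-i|)^{-6}.$$
This weight is $3$-temperate. It satisfies $p_i\le\mu(i)^2$ and
$$\rho\mu^2\le\sum_iq_i(1+|r-i|)^{-5}.$$

For $i\geq1$ we have $ip_i\le\int_{i/\lambda}^{(i+1)/\lambda}rm^2dr$. Consequently
$$\sum_j\max_{i\in\Omega_j}q_i\le R\sum_ip_i+C\sum_{k\in\mathbb Z}\ \sup_{I\subset[e^k,e^{k+2}],\ |I|\le1/\lambda}\int_Irm^2dr=o(1),$$
by (4) and dominated convergence. If $r\in\Omega_j$ and $i\in\Omega_{j'}$, then $1+|r-i|\ge e^{|j-j'|-1}$. It follows that
$$[\rho\mu^2]=o(1).\tag{19}$$

Given an interval $I\subset[0,\infty)$, separate the indices $i$ with $[i,i+1]\subset I$ from the others. The others contribute at most $C\sup_i q_i$ to $\int_I\rho\mu^2$. Thus, uniformly in $I$,
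$$\int_I\rho\mu^2dr\le C\int_Irm_\lambda^2dr+o(1).\tag{20}$$
Since $r^2m^2\in L^1(dr/r)$, there is $\gamma\in(0,1/4)$, independent of $R$, such that for large $\lambda$
$$\int_{|r'-r|\le\gamma\rho(r)}\rho\mu^2dr'\le\delta\qquad(r\ge2R).\tag{21}$$

### The function $\sigma$

Let $\kappa=\|b^L_\lambda\|_\infty+\|V^L_\lambda\|_\infty\le C/\lambda$. Define
$$\theta_1=R\rho\big(\mu^2+\beta_\lambda+\mu|b_\lambda^L|+\mu|V_\lambda^L|\big),\qquad\theta_2=\rho^2\mu^2\mathbf 1_{r\ge\lambda r_0},$$
$$\theta_3=\kappa^2\rho^2\mathbf 1_{r\le\lambda r_0},\qquad\theta_4(r)=\int_{r'\ge0,\ |r'-r|\le\rho(r)/4}\rho\mu^2dr' .$$
In the first alternative of (L), set $\theta_2=\theta_3=0$.

For large $\lambda$ we have $[\theta_3]\le C$, and $[\theta_4]\le C$ by (20). Monotonicity of $\beta$ gives
$$[\rho\beta_\lambda]\le C(R\lambda^{-2}+\lambda^{-1})=o(1).$$
In the second alternative of (L), monotonicity of $m$ gives $\mu\le C(m_\lambda(r/2)+r^{-3})$ for $r\ge\lambda r_0$. Hence $[\theta_2]\le C$ for large $\lambda$, and
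$$[\rho\mu|b^L_\lambda|]\le[\theta_2]^{1/2}[\rho\beta_\lambda]^{1/2}=o(1),\qquad[\rho\mu|V_\lambda^L|]\le C[\rho\beta_\lambda]+C\kappa=o(1).$$
With (19), we get $[\theta_1]=o(1)$ in both alternatives.

Set $\sigma=\theta^*$, where
$$\theta=\theta_0+\theta_1+\delta^{-1}\theta_2+\theta_3+(\delta\gamma)^{-1}\theta_4 .$$
There is $M$, **independent of $R$**, such that $9[\theta]\le M$ for all $\lambda$ large in terms of $R$. Now fix $R\ge\max(R_0,Me^M)$. Then $1\le g\le e^M$ and $|\nabla g|\le1$, so $g$ is $1$-temperate.

For large $\lambda$ we have $\theta_1\le\min(\sigma,1)$ and $\kappa\le\eta$. This gives (P1) and (P2).

We check (P3). By (19) and $\sigma\ge R/\rho$, the set $\Sigma$ does not meet $[0,2R]$ for large $\lambda$. If long-range parts are present, the term $\theta_2$ forces $\Sigma\subset[0,\lambda r_0)$, and the term $\theta_3$ gives $\kappa^2\rho^2\le\sigma$ there. Otherwise $\kappa=0$.

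It remains to bound the integral in (P3). If $\sigma(r)\le1/\gamma$, it is at most $\theta_4\le\delta\gamma\sigma\le\delta\min(\sigma,1)$. If $\sigma(r)>1/\gamma$, the bound follows from (21). None of the lower bounds imposed on $\lambda$ depends on $T_1$, $T_2$ or $\varepsilon$.

### Conclusion

Proposition 6 applies to the rescaled equation. Pair that equation with $u$, and take imaginary and real parts. This gives
$$\varepsilon\|u\|_{H^1}^2\le C|\langle f,u\rangle|\le C\|\omega^{-1/2}|f|\|\,\|\omega^{1/2}|u|_1\|.$$
Inserting this in (5) and using $1\le g\le e^M$, we get
$$\int\omega|u|_1^2\le C\int\omega^{-1}|f|^2.$$
If the $f_j$ are supported in $B_{\lambda T_2}$, then (18) and $\lambda T_i\ge1$ give
$$\|u\|_{H^1(B_{\lambda T_1})}\le C\lambda(T_1T_2)^{1/2}\||f|\|.$$
Undoing the scaling gives (2). ∎

## 5. Proof of Theorem 2

We may assume $m>0$. By Theorem 1, it suffices to consider $\lambda$ in a compact interval $\Lambda\subset(0,\infty)$.

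### An exterior estimate

Let $K_L$ be the perturbation $ib\cdot\nabla+i\nabla\cdot b+V$ with $b$ and $V$ multiplied by $\mathbf 1_{B_L}$. Fix an integer $k\ge1$. Take $M=N=9(k+5)$, and then $\delta$ and $R$ as in Proposition 6.

Rescale $H-K_L$ to frequency one, and put
$$\theta_1=R\rho\beta_\lambda\mathbf 1_{r\ge\lambda L},\qquad\theta_2=\rho^2m_\lambda^2\mathbf 1_{r\ge\lambda L-1},\qquad\mu=(\theta_2^*)^{1/2}/\rho,$$
$$\sigma=\big(\theta_0+\theta_1+\delta^{-1}\theta_2+k\mathbf 1_{r\le\lambda T}\big)^* .$$
By monotonicity of $m$ and $\beta$, we can fix $L$ so large that $[\theta_1]\le1$ and $9[\theta_2]\le\delta$ for all $\lambda\in\Lambda$.

Then $\sigma\le M$, so $g$ is $N$-temperate. Also $\mu^2\le\rho^{-2}\le\eta\omega$ and $\Sigma=\emptyset$. Thus (P1)–(P3) hold. The weight satisfies $g\le\min(C_T,(\rho/R)^M)$ everywhere, and $g\omega\ge\rho^{k-1}R^{-k}$ for $r\le\lambda T$.

Return to the original variables. Suppose that $u\in H^1$ and $(H-\lambda^2\pm i\varepsilon)u=f$, where $0\le\varepsilon\le\lambda^2$ and the $f_j$ are supported in $B_{T_2}$. The distribution $K_Lu$ can be written as $f_0'+\sum\partial_jf_j'$, with components supported in $B_{L+1}$ and of norm at most $C\|K_Lu\|_{H^{-1}}$. So (5) gives, for $T,T_1,T_2\ge1$,
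$$\frac1{T_1}\int_{B_{T_1}}|u|_1^2+\int_{B_T}\langle x\rangle^{k-1}|u|_1^2\le C\|K_Lu\|_{H^{-1}}^2+C_T\big(T_2\||f|\|^2+\varepsilon\|u\|_{H^1}^2\big).\tag{22}$$
Here $C$ is independent of $T$, and both constants are independent of $T_1$ and $T_2$.

### Failure of (2) produces an eigenfunction

Suppose (2) fails on $\Lambda$. It holds trivially when $\varepsilon$ is bounded below. Hence there are $\lambda_j\to\lambda\in\Lambda$, $\varepsilon_j\to0$, and solutions $u_j$ with sources $f^{(j)}$ as above, such that
$$\sup_{T_1\ge1}\frac1{T_1}\int_{B_{T_1}}|u_j|_1^2=1,\qquad T_{2,j}\||f^{(j)}|\|^2\to0 .$$
Then $\varepsilon_j\|u_j\|_{H^1}^2\le C|\langle f^{(j)},u_j\rangle|\to0$.

Along a subsequence, $u_j\rightharpoonup u$ in $H^1_{\rm loc}$, and $Hu=\lambda^2u$. Since $b$ and $V$ are bounded, Rellich's theorem gives $K_Lu_j\to K_Lu$ in $H^{-1}$.

Use (22) with $k=1$. Taking the supremum over $T_1$ and letting $j\to\infty$ shows that $K_Lu\ne0$. Letting $j\to\infty$ and then $T\to\infty$ shows that $u\in H^1$. So $u$ is a nonzero eigenfunction.

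### There are no positive eigenvalues

Results of this kind are due to Koch and Tataru [KT]. We give a short proof for our class.

Let $u\in H^1$ satisfy $Hu=\lambda^2u$. By scaling we may take $\lambda=1$. By (22) with $f=0$ and $\varepsilon=0$, we have $\langle x\rangle^k|u|_1\in L^2$ for every $k$. Monotonicity of $m$ and $\beta$ gives $|b|+|V|=o(1/r)$.

For $\tau\ge1$ we use two classical Carleman inequalities of the form
$$\|E_1y\|\le\|E_2(\Delta+1)y\|,\qquad y\in C_c^\infty(\Omega).\tag{23}$$

(i) $\Omega=\mathbb R^n\setminus\{0\}$, $\gamma=1+\tau/r$, $E_1=\sqrt\tau\,r^\tau$ and $E_2=r^{\tau+1}$. This is [H, Proposition 14.7.1].

(ii) $\Omega=\mathbb R^n$, $\gamma=(\tau+\tau^2r^2)^{1/2}$, $E_2=e^{\tau r^2}$ and $E_1=\sqrt\tau\,\gamma E_2$. To verify this, put $w=E_2y$ and split the conjugated operator into its symmetric and skew parts. The cross term is $8\tau(\|\nabla w\|^2+4\tau^2\|rw\|^2)$, and the bracket is at least $2n\tau\|w\|^2$.

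In both cases $E_1\le\gamma^2E_2$. The logarithmic gradients of $E_1,E_2,\gamma$ are $O(\gamma)$, uniformly in $\tau$.

We need a version with a divergence on the right. Suppose that $(\Delta+1)y=F_0+\operatorname{div}F$ and $E_2\gamma(\gamma|y|+|\nabla y|)\in L^2$. We claim that
$$\|E_1(|y|+|\nabla y|/\gamma)\|\le C\|E_2(|F_0|+\gamma|F|)\|,\tag{24}$$
with $C$ independent of $\tau$.

For a large constant $C_0$, apply the Lax–Milgram lemma to $-\Delta+C_0\gamma^2$ conjugated by $E_2\gamma$. It provides $p$ with
$$(\Delta-C_0\gamma^2)p=\operatorname{div}F,\qquad\|E_2\gamma(\gamma|p|+|\nabla p|)\|\le C\|E_2\gamma F\|.$$
Then $z=y-p$ solves $(\Delta+1)z=F_0-(1+C_0\gamma^2)p$. Inequality (23) extends to $z$, by using cutoffs that exhaust $\Omega$ and satisfy $|\nabla^j\chi|\le C\gamma^j$. Integration by parts gives
$$\|E_1\gamma^{-1}\nabla z\|\le C\|E_1z\|+C\|E_2(\Delta+1)z\|.$$
Together these prove (24).

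In (24), the terms coming from $b$ and $V$ can be absorbed whenever $\gamma(|b|+|V|)E_2/E_1$ is small on the support of $y$.

First use (i) with $y=\chi(r/L)u$ and $\tau=KL^2$. Here $\chi=0$ on $[0,1]$, $\chi=1$ on $[2,\infty)$, and $K\geq1$ is arbitrary. The absorption condition holds for large $L$, because
$$\sup_{r\ge L}\tau^{-1/2}(r+\tau)(|b|+|V|)\to0\qquad(L\to\infty).$$
The remaining source is bounded in $L^2$ and supported in $r\le2L$. Hence
$$\|u\|_{H^1(r>4L)}\le C_KL\,2^{-KL^2}.$$
So $u$ decays faster than every Gaussian.

Now use (ii) with $y=u$. The absorption condition holds for large $\tau$, because $b$ and $V$ are bounded. Therefore $u=0$.

This contradiction proves (2) on $\Lambda$. Absolute continuity follows from (1) and Stone's formula. ∎

## 6. Proof of Theorem 3

For smooth $b$ write $H_b=-\Delta+2ib\cdot\nabla+i\operatorname{div}b$. The building block is a potential of size $a$ that damps a standing spherical wave by the factor $e^{-a^2}$.

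**Lemma 7.** There is $C_1=C_1(n)$ with the following property. Let $0\le a\le1$, $\lambda\ge1$ and $\alpha\in\mathbb R$, and put $\varphi=r^{-(n-1)/2}\cos(\lambda r+\alpha)$. There are a real field $b\in C_c^\infty(\{1<r<2\})$ and a smooth function $u$ on $\{1\le r\le2\}$ such that:

- $x\cdot b=0$ and $|b|\le C_1a$;
- $u=\varphi$ near $r=1$, and $u=e^{-a^2}\varphi$ near $r=2$;
- $|u|+\lambda^{-1}|\nabla u|+|(H_b-\lambda^2)u|\le C_1$.

*Proof.* For $k=1,2$ choose smooth real functions $\chi_k(x)=d_k(r)\psi_k(x/r)$ as follows. The $d_k$ have disjoint compact supports in $(1,2)$, and $\int d_k^2=1$. The function $\psi_k$ vanishes near $\pm e_k$, and $\psi_1^2+\psi_2^2=1$.

Put $\vartheta=\lambda r+\alpha$, $\zeta_k=\lambda x_k$, $e_k^\perp=e_k-x_kx/r^2$, and
$$D=r^{-(n-1)/2}\exp\Big(-a^2\sum_k\psi_k^2\int_1^rd_k^2\Big),\qquad p_k=\frac{4a\,\partial_k\chi_k}D,\qquad q_k=-4aD\chi_k .$$
Define
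$$B_k=p_k\cos\vartheta\sin\zeta_k+q_k\sin\vartheta\cos\zeta_k,\qquad b=\sum_k\frac{e_k^\perp}{|e_k^\perp|^2}B_k,$$
$$u_0=D\cos\vartheta+ia\sum_k\chi_k\sin\zeta_k .$$

We expand $(H_b-\lambda^2)u_0$ in powers of $\lambda$, using $e_k^\perp\cdot\nabla\vartheta=0$ and $e_k^\perp\cdot\nabla\zeta_k=\lambda|e_k^\perp|^2$. There is no term of order $\lambda^2$. The coefficient of $\lambda$ vanishes outside the supports of the $\chi_k$. On the support of $\chi=\chi_k$, dropping indices, it equals
$$-2a^2\chi^2D\sin\vartheta-2ia(\partial_k\chi)\cos\zeta+iD\cos\vartheta\,\partial_\zeta B-a\chi(2B\cos\zeta+\partial_\zeta B\sin\zeta).$$
By the choice of $p$ and $q$, the pure $\sin\vartheta$ and $\cos\zeta$ terms cancel. What remains is
$$\tfrac i2D(p\cos2\vartheta\cos\zeta-q\sin2\vartheta\sin\zeta)-\tfrac32a\chi(p\cos\vartheta\sin2\zeta+q\sin\vartheta\cos2\zeta).$$

Thus $(H_b-\lambda^2)u_0=\lambda\sum_\Phi c_\Phi e^{i\lambda\Phi}+O(1)$, where $\Phi$ runs over the phases $\pm2r\pm x_k$ and $\pm r\pm2x_k$. The coefficients $c_\Phi$ are supported in $\operatorname{supp}\chi_k$ and have uniformly bounded derivatives. On that support,
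$$|\nabla\Phi|^2-1=4(1\pm x_k/r)\ge c>0.$$
Therefore
$$u=u_0-\lambda^{-1}\sum_\Phi\frac{c_\Phi\,e^{i\lambda\Phi}}{|\nabla\Phi|^2-1}$$
has all the stated properties. ∎

Let $\mathcal B$ be the set of smooth real fields $b$ with $|b|\le m(r)$, $x\cdot b=0$, and $b=0$ on $B_1$. It is a closed subset of the Fréchet space $C^\infty(\mathbb R^n;\mathbb R^n)$. Its compactly supported elements are dense in it.

Fix $s\in(1/2,3/2)$, and put
$$\Gamma_b(\lambda)=\sup_{0<\varepsilon\le1}\|\langle x\rangle^{-s}(H_b-\lambda^2-i\varepsilon)^{-1}\langle x\rangle^{-s}\|,$$
$$\mathcal B_N=\{b\in\mathcal B:\ \Gamma_b(\lambda)\le N\phi(\lambda)\text{ for all }\lambda\ge N\}.$$
Convergence in $\mathcal B$ implies strong resolvent convergence, so $\mathcal B_N$ is closed. We show that it has empty interior.

Suppose not. Then there are a compactly supported $b_0\in\mathcal B$ and $j_0\ge1$, with $\operatorname{supp}b_0\subset B_{2^{j_0}}$, such that every $b\in\mathcal B$ equal to $b_0$ on $B_{2^{j_0}}$ lies in $\mathcal B_N$.

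**Construction of a quasimode.** For $j\ge j_0$ let
$$a_j=\min\big(1,\,2^jm(2^{j+1})/C_1\big),\qquad c_j=\exp\Big(-\sum_{j_0\le i<j}a_i^2\Big).$$
Since $m$ is nonincreasing and $\int rm^2=\infty$, we have $\sum a_j^2=\infty$. Hence $c_j\to0$.

Given $\lambda\ge1$, take $\alpha=-(n-1)\pi/4$. Let $(b_j,u_j)$ be given by Lemma 7 with amplitude $a_j$ and frequency $2^j\lambda$. On $2^j\le r\le2^{j+1}$ set
$$b(x)=2^{-j}b_j(2^{-j}x),\qquad u(x)=c_j2^{-j(n-1)/2}u_j(2^{-j}x).$$
On $B_{2^{j_0}}$ set $b=b_0$. Then $b\in\mathcal B$, and so $b\in\mathcal B_N$.

For $1\le r\le2^{j_0}$ let $u=\varphi$. For $r\le1/2$ let $u$ be the exact radial solution
$$(\pi\lambda/2)^{1/2}r^{1-n/2}J_{n/2-1}(\lambda r).$$
On $1/2\le r\le1$, the difference between this Bessel solution and $\varphi$ is $O(1/\lambda)$, with derivative $O(1)$. Join the two there with a fixed radial cutoff.

The function $u$ is radial on $B_{2^{j_0}}$, so $b_0\cdot\nabla u=0$. Consequently $f=(H_b-\lambda^2)u$ satisfies $|f|\le C\langle x\rangle^{-2-(n-1)/2}$, with $C$ independent of $\lambda$. Since $s<3/2$, for large $\lambda$ we have
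$$\|\langle x\rangle^sf\|\le C,\qquad\|\langle x\rangle^{-s}u\|\ge c>0.\tag{25}$$
For fixed $\lambda$ we also have $\int_{B_T}|u|_1^2=o(T)$ as $T\to\infty$, because $c_j\to0$.

**The lower bound.** Fix a large $\lambda\ge N$, and write $\mathcal R_\varepsilon=(H_b-\lambda^2-i\varepsilon)^{-1}$. The identity $\varepsilon\mathcal R_\varepsilon\mathcal R_\varepsilon^*=\operatorname{Im}\mathcal R_\varepsilon$ gives
$$\|\langle x\rangle^{-s}\mathcal R_\varepsilon\|^2\le\Gamma_b(\lambda)/\varepsilon.$$
Let $\chi_\varepsilon(x)=\chi(\varepsilon x)$, where $\chi\in C_c^\infty(B_2)$ equals $1$ on $B_1$. Then
$$(H_b-\lambda^2-i\varepsilon)(\chi_\varepsilon u)=\chi_\varepsilon f+e_\varepsilon,\qquad\|e_\varepsilon\|^2\le C\varepsilon^2\int_{B_{2/\varepsilon}}|u|_1^2=o(\varepsilon).$$
Apply $\langle x\rangle^{-s}\mathcal R_\varepsilon$ and let $\varepsilon\to0$. We obtain
$$\|\langle x\rangle^{-s}u\|\le\Gamma_b(\lambda)\|\langle x\rangle^sf\|.$$
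By (25), $c\le CN\phi(\lambda)$. This is false for large $\lambda$.

So each $\mathcal B_N$ is nowhere dense. Apply Baire's theorem to all $N$ and to a sequence of exponents $s\uparrow3/2$. Since $\Gamma_b$ is nonincreasing in $s$, a residual set of $b\in\mathcal B$ satisfies the conclusion of Theorem 3. ∎

## References

[CHT] H. Christianson, A. Hassell, J. Toth, *Exterior mass estimates and $L^2$-restriction bounds for Neumann data along hypersurfaces*, Int. Math. Res. Not. (2015).

[EGS] M. B. Erdoğan, M. Goldberg, W. Schlag, *Strichartz and smoothing estimates for Schrödinger operators with almost critical magnetic potentials in three and higher dimensions*, Forum Math. 21 (2009); arXiv:0705.0546.

[H] L. Hörmander, *The Analysis of Linear Partial Differential Operators II*, Springer, 1983.

[KT] H. Koch, D. Tataru, *Carleman estimates and absence of embedded eigenvalues*, Comm. Math. Phys. 267 (2006); arXiv:math-ph/0508052.

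[LSV] A. Larraín-Hubach, J. Shapiro, G. Vodev, *Exponential local energy decay of solutions to the wave equation with $L^\infty$ electric and magnetic potentials*, arXiv:2506.07058. See also Theorem 4.1 of their sequel, arXiv:2604.09936.

[MPS] C. J. Meroño, L. Potenciano-Machado, M. Salo, *Resolvent estimates for the magnetic Schrödinger operator in dimensions $\ge2$*, Rev. Mat. Complut. 33 (2020), 619–641.

[PV] B. Perthame, L. Vega, *Morrey–Campanato estimates for Helmholtz equations*, J. Funct. Anal. 164 (1999).

[V] G. Vodev, *Resolvent estimates for the magnetic Schrödinger operator*, Anal. PDE 7 (2014), 1639–1648; arXiv:1402.2065.
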